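\documentclass[oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\Op}{O_{\prec}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}{Assumption}
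\newtheorem{rem}{Remark}

\begin{document}

\title[The sharp time scale of the mKdV approximation]{The sharp time scale of the mKdV approximation for non-decaying FPUT solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long waves of amplitude $\ep$ in the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with a softening quartic potential are modelled by the defocusing modified Korteweg-de Vries (mKdV) equation. For profiles with limits at infinity, Norton and Wayne justified this model up to times of order $\ep^{-3}$, and $\ep^{-3}|\log\ep|$ for a single wave. We prove that it is valid up to time $\ep^{-11/3+\delta}$ for every $\delta>0$. A single wave may have any profile with bounded derivatives. Two counter-propagating waves need only approach a common constant, each at one end of the line. We also show that the exponent $11/3$ is optimal for this class of data. The main tool is an almost linear bound for the growth of perturbations of an arbitrary smooth bounded mKdV solution.
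\end{abstract}

\maketitle

\section{Introduction}

In terms of strains $u_n$ and velocities $q_n$, the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice is
\begin{equation}\label{fput}
\dot u_n=q_{n+1}-q_n,\qquad \dot q_n=V'(u_n)-V'(u_{n-1}),\qquad n\in\Z .
\end{equation}
When $V'''(0)\neq0$, small waves of length $\ep^{-1}$ follow two uncoupled Korteweg-de Vries (KdV) equations for times of order $\ep^{-3}$. This was proved by Schneider and Wayne \cite{SW}, and at lower regularity by Hong, Kwak and Yang \cite{HKY}. Khan and Pelinovsky \cite{KP} reached times of order $\ep^{-3}|\log\ep|$. The recent low-regularity theorems of Koch and Liu \cite{KL} and Hong and Jang \cite{HJ} also give logarithmic extensions. All of these results concern square-summable data, and the logarithm comes from an error bound that grows exponentially in the slow time. Solutions close to a solitary wave can be followed for all time \cite{FP}.

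We consider the potential
\begin{equation}\label{potential}
V(u)=\tfrac12u^2-\tfrac1{24}u^4,
\end{equation}
whose modulation equation is the defocusing modified KdV (mKdV) equation. Many of its solutions of interest, such as kinks, dispersive shocks and wave trains, do not decay. Norton and Wayne \cite{NW} treated profiles with limits at $\pm\infty$. For two counter-propagating waves which are assumed to stay in weighted spaces, they obtained an $\ell^2$ error $O(\ep^{5/2})$ for times $O(\ep^{-3})$. For a single wave, assumed to stay bounded with derivative bounded in $H^5$, they obtained an error $O(\ep^{5/2-r})$ for times of order $r\ep^{-3}|\log\ep|$.

This paper contains two results. The first, Theorem \ref{thm:main}, bounds the error uniformly in $n$ by
\begin{equation}\label{intro-bound}
C\ep^{3-\delta}(1+\ep^3t)^3\qquad\text{for }0\le t\le\ep^{-11/3+\delta},
\end{equation}
where $\delta>0$ is arbitrary. For a single wave, the only hypothesis on the profile is that it and its derivatives are bounded at time zero. For two waves we add a one-sided condition which lets them separate. Nothing is assumed about the mKdV solutions at later times. The second result, Theorem \ref{thm:sharp}, shows that $11/3$ is the correct exponent. There is a profile for which, along a sequence $\ep\to0$, the error exceeds $\ep^{1+\delta}$ before time $\ep^{-11/3-\delta}$, for every $\delta>0$.

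Our data are smoother than those of \cite{NW}, and the error is measured in $\ell^\infty$, as is natural without decay. Optimality refers to the whole class of bounded profiles. We do not determine the time scale for smaller classes, where it may be longer.

The exponent has the following origin. Let $T$ be the slow time. A wave $g$ moving to the right emits a wave moving to the left at the rate $\ep^2g_x^3/8$. Since $g_x^3$ is not a derivative, the emitted wave can grow to size $\ep^2T$. It then changes the spectrum of the Lax operator by $\ep^2T^2$, and the phases of $g$ by $\ep^2T^3$. The last quantity is of order one when $T\sim\ep^{-2/3}$.

To prove \eqref{intro-bound} we replace Gr\"onwall's inequality by Proposition \ref{prop:stab}, according to which a perturbation of a smooth bounded mKdV solution grows almost linearly at worst. We pass to KdV by the Miura map, as in \cite{MV}, and use the squared eigenfunction representation of the linearized flow, which goes back to Sachs \cite{Sa}. The new step is an estimate of the kernel that needs no information about the spectrum. It rests on a space-time analogue of the length scales of Jitomirskaya and Last \cite{JL}. Existence of integrable flows for non-decaying data has been established in \cite{Ko,KdVb,KWXZ}. We include a short existence proof for mKdV because we need specific growth bounds.

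Section \ref{sec:ansatz} gives the ansatz and the assumptions. Section \ref{sec:stab} proves the stability estimate. In Section \ref{sec:setup} we rescale the lattice equations, and in Section \ref{sec:est} we show that their solution stays smooth and bound the emitted wave. Sections \ref{sec:main} and \ref{sec:sharp} contain the two theorems. Technical lemmas are proved in Appendix \ref{app}.

\section{An Ansatz with Non-Decaying Waves}\label{sec:ansatz}

Put $X=\ep n$, $T=\ep^3t/24$ and $c=24\ep^{-2}$, so that $cT=\ep t$. We approximate $u_n(t)$ by $\ep U_\app(\ep n,T)$ and $q_n(t)$ by $\ep Q_\app(\ep n-\ep/2,T)$, where
\begin{equation}\label{ansatz}
\begin{aligned}
U_\app(X,T)&=f(X+cT,T)+g(X-cT,T)-f_+,\\
Q_\app(X,T)&=f(X+cT,T)-g(X-cT,T).
\end{aligned}
\end{equation}
Here $f_+$ is a constant and
\begin{equation}\label{mkdv}
g_T+g_{xxx}-6g^2g_x=0,\qquad f_T-f_{xxx}+6f^2f_x=0,
\end{equation}
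with initial values $g_0$ and $f_0$. Let $C_b^\infty$ be the space of real functions that are bounded together with all their derivatives. We fix a set $\mathfrak B\subset C_b^\infty$ that is bounded in every $C^k$ norm, and write $\jb{x}=\sqrt{1+x^2}$.

\begin{assum}\label{as:1}
The profiles $f_0,g_0$ belong to $\mathfrak B$, and one of the following holds:
\begin{enumerate}
\item[(a)] $|f_0(x)-f_+|+|g_0(-x)-f_+|\le C_0\jb{x}^{-1}$ for $x\ge0$;
\item[(b)] $f_0\equiv f_+$.
\end{enumerate}
\end{assum}

\begin{assum}\label{as:2}
For some $r_1,r_2\in\mathfrak B$,
\[
u_n(0)=\ep U_\app(\ep n,0)+\ep^3r_1(\ep n),\qquad
q_n(0)=\ep Q_\app(\ep n-\tfrac\ep2,0)+\ep^3r_2(\ep n-\tfrac\ep2).
\]
\end{assum}

\begin{rem}
The second wave in \cite{NW} solves a Gardner equation. It is our $g-f_+$, viewed in a frame moving with speed $1-\ep^2f_+^2/4$. In that paper both profiles approach limits at both ends at the rate $\jb{x}^{-2}$. In (a) nothing is required of $f_0$ at $-\infty$ or of $g_0$ at $+\infty$, and in (b) the profile $g_0$ is arbitrary. Condition (a) is adapted to $t\ge0$.
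\end{rem}

The following notation keeps track of arbitrarily small losses of powers of $\ep$.

\begin{defn}
We write $F\preceq Y$, or $F=\Op(Y)$, if for all $\delta>0$ and $N$ there is $C$ such that $|F|\le C\ep^{-\delta}Y+C\ep^N$ for small $\ep$. The constant is uniform in space, time and the choice of data. A quantity is \emph{negligible} if it is $\Op(0)$. A smooth function is \emph{tame} if it and each of its spatial derivatives is $\Op(1)$.
\end{defn}

We use the weights $\omega(X)=\jb{(X-X_0)/\ell}^{-4}$, where $1\le\ell\le\ep^{-10}$. If $F$ is tame, interpolation with a high derivative gives
\begin{equation}\label{interp}
\|\partial^jF\|\preceq\|F\|\qquad(j\ge0),
\end{equation}
both in $L^2(\omega)$ and in the supremum norm on any interval of length at least one.

The first equation in \eqref{mkdv} generates a smooth global flow $\mcT_s$ on Schwartz functions \cite{Ka,KPV}. The \emph{order} of a product of derivatives is the total number of derivatives in it. The flow conserves functionals
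\begin{equation}\label{Hn}
\mathcal H_n(v)=\int\tfrac12(\partial^nv)^2+P_n(v)\,dx,\qquad n\ge0,
\end{equation}
where $P_0=0$ and $P_n$ is a sum of products of order at most $2n-2$, with factors of order at most $n-1$ \cite{FT}.

\begin{lem}\label{lem:apriori}
If $v_0$ is tame and supported in an interval of length $O(\ep^{-2})$, then $\mcT_sv_0$ is tame, uniformly in $s\in\R$.
\end{lem}

\begin{lem}\label{lem:prod}
Let $0\le d<s$ and $k\ge2$ be integers, and let $I$ be the line or a half-line. If $j_i\le s$ and $j_1+\dots+j_k\le2s+d$, then for $F=(F_1,\dots,F_k)$
\[
\int_I\omega\prod_{i=1}^k|\partial^{j_i}F_i|\le C\|F\|_{C^d(I)}^{k-2}\sum_{j\le s}\int_I\omega|\partial^jF|^2 .
\]
On the line, the $i$th factor may be translated by $y_i$ at the cost of a factor $\jb{y_i}^4$. The same holds with $\omega=1$, and on lattices of mesh $\ep$ with difference quotients in place of derivatives.
\end{lem}

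Both lemmas are proved in Appendix \ref{app}.

\section{Stability of Bounded mKdV Solutions}\label{sec:stab}

In this section time is denoted by $s$, a prime denotes $\partial_x$, and $\Res v=v_s+v'''-6v^2v'$. For either sign, $W=v^2\pm v'$ satisfies Miura's identity
\begin{equation}\label{miura}
W_s+W'''-6WW'=(2v\pm\partial_x)\Res v,
\end{equation}
and the operator $L=-\partial_x^2+W$ is non-negative.

Let $W$ be a tame KdV solution with $L\ge0$. The Lax system
\begin{equation}\label{lax}
L\psi=z\psi,\qquad \psi_s=(2W+4z)\psi'-W'\psi
\end{equation}
is compatible. If $\phi$ and $\psi$ solve it with parameters $\tilde z$ and $z$, then $\{\phi,\psi\}=\phi\psi'-\phi'\psi$ satisfies
\begin{equation}\label{wr}
\partial_x\{\phi,\psi\}=(\tilde z-z)\phi\psi,\qquad
\partial_s\{\phi,\psi\}=(\tilde z-z)\big(4\phi'\psi'+(4z+4\tilde z-2W)\phi\psi\big).
\end{equation}
For $z$ outside the spectrum, let $\psi_\pm$ be solutions that are square integrable at $\pm\infty$, with $\{\psi_+,\psi_-\}=1$. Square integrability persists in time, because $(\psi,\psi')$ solves an ODE in $s$ with bounded coefficients. The spectrum is independent of $s$. Put
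\[
m_\pm=\frac{\psi_\pm'}{\psi_\pm},\qquad G=\psi_+\psi_-=\frac1{m_--m_+},\qquad J_+=\int_x^\infty|\psi_+|^2,\qquad J_-=\int_{-\infty}^x|\psi_-|^2 .
\]
Write $z=\lambda+i\eta$ and suppose $\eta>0$. By \eqref{wr},
\begin{equation}\label{J}
\eta J_\pm=\pm|\psi_\pm|^2\im m_\pm,\qquad
\partial_sJ_\pm=\pm\big((2W-8\lambda)|\psi_\pm|^2-4|\psi_\pm'|^2\big).
\end{equation}
Thus $m_+$, $-m_-$ and $G$ map the upper half-plane to itself, and
\begin{equation}\label{JJ}
|G|\,(|\im m_+|+|\im m_-|)\le1,\qquad J_+J_-\le\frac1{4\eta^2},\qquad |\{\bar\psi_+,\psi_-\}|\le1 .
\end{equation}

Fix $\theta\in(0,1/4]$ and $0\le s_*\le T\le\ep^{-1}$, and set
\[
\rho=\ep^{-\theta},\qquad r=\frac1{\rho\jb T},\qquad \ell=\rho^2\jb T,\qquad P=(0,s_*).
\]
For small $\ep$ we have $|W|\le\rho/2$. The function $G$ is the diagonal Green's function, so at each point there is a positive measure $\mu$ on $[0,\infty)$ with
\begin{equation}\label{mu}
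G(z)=\int\frac{d\mu(\lambda')}{\lambda'-z},\qquad \int\frac{d\mu(\lambda')}{\lambda'+\rho}\le\rho^{-1/2}.
\end{equation}
If $|z|\le4\rho$ and $I$ is an interval of length $\rho^{-1/2}$, rescaling the equation $L\psi=z\psi$ gives
\begin{equation}\label{local}
\sup_I\big(|\psi|^2+\rho^{-1}|\psi'|^2\big)\le C\rho^{1/2}\int_I|\psi|^2 .
\end{equation}
Together with \eqref{J}, this yields $\eta J_\pm(x)\le C\rho\,(J_\pm(x)-J_\pm(x\pm\rho^{-1/2}))$. Therefore
\begin{equation}\label{decay}
J_\pm(x\pm y)\le Ce^{-\eta y/(C\sqrt\rho)}J_\pm(x),\qquad y\ge0 .
\end{equation}

At high energies we use the classical expansion, with $\varkappa=\sqrt{-z}$,
\begin{equation}\label{series}
G\sim\frac1{2\varkappa}\Big(1-\frac W{2\varkappa^2}+\frac{3W^2-W''}{8\varkappa^4}+\cdots\Big).
\end{equation}

\begin{lem}\label{lem:wkb}
Let $N$ be given.
\begin{enumerate}
\item[(i)] A sufficiently long partial sum $\tilde G$ of \eqref{series} satisfies $|G-\tilde G|\le C|z|^{-N}\dist(z,[0,\infty))^{-3/2}$ for $|z|\ge\rho$.
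\item[(ii)] Suppose that $W(\cdot,0)$ and a tame function $Z_0$ are supported in $[-\ell,\ell]$. Let $j_-$ solve $L(0)j_-=k^2j_-$, with $j_-=e^{-ikx}$ for $x<-\ell$. Then $|\int j_-^2Z_0\,dx|\le C|k|^{-N}$ for real $k$ with $k^2\ge\rho$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app}. We turn to the main estimate. Normalize $\psi_\pm$ further by $|\psi_+(P)|=|\psi_-(P)|$, and put
\[
\psi=(\psi_+,\psi_-)\in\C^2,\qquad \Theta=J_--J_+ .
\]
At each time $\Theta$ increases strictly from $-\infty$ to $\infty$. Let $x(s)$ be its zero, and define $Y(z)=Y(\bar z)=x(0)$. The next lemma says that near the curve $x(s)$, solutions with nearby spectral parameters are comparable for the whole time interval.

\begin{lem}\label{lem:tube}
Let $|z|\le3\rho$ and $\eta\ge r$. Then $|Y(z)|\le C\rho^{3/2}\jb T$. Let $\phi$ solve \eqref{lax} with a parameter $\tilde z\in\C$ such that $|\tilde z-z|\le4r$, and define $e(x,s)\in\C^2$ by $\phi=e\cdot\psi$ and $\phi'=e\cdot\psi'$. For every $B\ge1$,
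\[
|e|\le C_B|e(P)|\qquad\text{on }\{(x,s):|\Theta|\le B/\eta,\ 0\le s\le s_*\}.
\]
\end{lem}

\begin{proof}
By \eqref{J} and the eigenvalue equation,
\begin{equation}\label{Theta}
\Theta'=|\psi|^2,\qquad \Theta_s=4|\psi'|^2+(8\lambda-2W)|\psi|^2=2\Theta'''+(12\lambda-6W)\Theta' .
\end{equation}
By \eqref{J} and \eqref{JJ}, $|\Theta(P)|\le1/\eta$, and $J_++J_-\le|\Theta|+1/\eta$ everywhere. Hence \eqref{local} gives
\begin{equation}\label{Thetax}
\Theta'\le C_1\sqrt\rho\,(|\Theta|+1/\eta).
\end{equation}
Since $|\psi||\psi'|\ge1$, \eqref{local} also shows that $\Theta$ increases by at least $1/(C\rho)$ on each interval of length $\rho^{-1/2}$. So at each time the interval $\{|\Theta|\le B/\eta\}$ has length at most $CB\sqrt\rho/\eta\le CB\rho^{3/2}\jb T$. In particular $|x(s_*)|\le C\rho^{3/2}\jb T$.

The zero of $\Theta$ moves with velocity
\begin{equation}\label{velocity}
\frac{dx}{ds}=2W-8\lambda-4\frac{|\psi'|^2}{|\psi|^2}\le C\rho,
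\end{equation}
which bounds $Y$ from below. For the upper bound let $\varphi=\operatorname{sech}(2C_1\sqrt\rho\,(x-Y+C_2\rho s))$. If $C_2$ is large, \eqref{Theta} gives
\[
\frac d{ds}\int\varphi\,\Theta\,dx=\int\big(2\varphi''+(12\lambda-6W-C_2\rho)\varphi\big)\Theta'\,dx\le0 .
\]
At $s=0$, \eqref{Thetax} gives $\int\varphi\Theta\le C/(\eta\sqrt\rho)$. Let $x_*=Y-C_2\rho s_*$, and suppose $\Theta(x_*,s_*)\ge0$. At time $s_*$ we have $\Theta\ge\Theta(x_*,s_*)$ to the right of $x_*$, and $\Theta\ge-\eta^{-1}e^{C_1\sqrt\rho|x-x_*|}$ to its left. Thus $\Theta(x_*,s_*)\le C/\eta$ in every case. It follows that $x_*\le x(s_*)+C\rho^{3/2}\jb T$, which completes the bound for $Y$. Integrating \eqref{velocity} and using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{speed}
\int_0^{s_*}\frac{|\psi'|}{|\psi|}(x(s),s)\,ds\le C\rho^{3/4}\jb T\le \frac Cr .
\end{equation}

The vector $\mathsf e=\{\phi,\psi\}$ has the same length as $e$. By \eqref{wr}, $|\mathsf e'|\le4r\,\Theta'|\mathsf e|$. So $|e|$ varies by a factor at most $\exp(8B)$ on each time slice of $\{|\Theta|\le B/\eta\}$. Along the curve, \eqref{wr} and \eqref{velocity} give
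\[
\frac{d\mathsf e}{ds}=4(\tilde z-z)\Big(\psi'\otimes\psi'-\frac{|\psi'|^2}{|\psi|^2}\,\psi\otimes\psi+(z+\tilde z-2\lambda)\,\psi\otimes\psi\Big)e .
\]
The last matrix has norm at most $C\eta|\psi|^2\le C\sqrt\rho$, by \eqref{Thetax}. Write $\psi'=\alpha\psi+\psi^\perp$, with $\psi^\perp$ Hermitian-orthogonal to $\psi$. The Wronskian is one, so $|\psi^\perp|=|\psi|^{-1}$. Moreover $\im\alpha=-\eta\Theta/|\psi|^2=0$ on the curve. Hence $|\psi'|^2/|\psi|^2=\alpha^2+|\psi|^{-4}$, and the first two matrices add up to
\[
\alpha(\psi\otimes\psi^\perp+\psi^\perp\otimes\psi)+\psi^\perp\otimes\psi^\perp-|\psi|^{-4}\psi\otimes\psi .
\]
This has norm at most $2|\alpha|+2|\psi|^{-2}\le3|\psi'|/|\psi|$. By \eqref{speed}, $|e|$ varies by a bounded factor along the curve.
\end{proof}

Define
\[
\Gamma_\pm(y;z)=\psi_\pm(P)\psi_\mp(y,0),\qquad S=\Gamma_+-\Gamma_- .
\]
These do not depend on the extra normalization. The function $S$ is the value at $(y,0)$ of the solution of \eqref{lax} with Cauchy data $(0,1)$ at $P$. It is therefore entire in $z$. We also have
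\begin{equation}\label{square}
\Gamma_+^2-S^2=2G(P)G(y,0)-\Gamma_-^2 .
\end{equation}

\begin{lem}\label{lem:kernel}
Let $|z_i|\le3\rho$, $|\im z_i|\ge r$ and $|z-z_i|\le2r$ for $i=1,2$, with $z\notin\R$. Then
\begin{align}
\int_{-\infty}^{Y(z_1)}|\Gamma_+(y;z)|^2dy+\int_{Y(z_1)}^\infty|\Gamma_-(y;z)|^2dy&\le C\,\frac{|G(P;z)|}{|\im z|}\Big(1+\frac r{|\im z|}\Big)^3,\label{tails}\\
\Big|\int_{Y(z_1)}^{Y(z_2)}|S(y;z)|^2dy\Big|&\le C\,\frac{|G(P;z_2)|}{|\im z_2|}.\label{overlap}
\end{align}
\end{lem}

\begin{proof}
After conjugation we may assume that all three points lie in the upper half-plane. Suppose at first only that $|z-z_1|\le4r$, and put $\vartheta=1+r/\im z$. At $P$, the Schwarz-Pick lemma and \eqref{JJ} give
\[
|m_\pm(z)-m_\pm(z_1)|\le C\vartheta|\im m_\pm(z_1)|\le\frac{C\vartheta}{|G(z_1)|},\qquad |G(z)|\le C\vartheta|G(z_1)| .
\]
Since $|\psi_\pm(P)|^2=|G(P)|$, the coefficients of $\psi_\pm(z)$ in the basis $\psi(z_1)$ satisfy $|e(P)|\le C\vartheta^{3/2}$. By Lemma \ref{lem:tube} the same is true at $(Y(z_1),0)$. There $J_+(z_1)=J_-(z_1)$, so by \eqref{JJ} all Wronskians between a component of $\bar\psi(z_1)$ and a component of $\psi(z_1)$ have modulus at most one. Now \eqref{J} yields
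\begin{equation}\label{JY}
J_\pm(Y(z_1),0;z)\le C\vartheta^3/\im z,
\end{equation}
which is \eqref{tails}.

Applied with $z=z_2$, \eqref{JY} shows that $|\Theta(y,0;z_2)|\le C/\im z_2$ for $y$ between $Y(z_1)$ and $Y(z_2)$. The coefficients of $S(z)$ in the basis $\psi(z_2)$ satisfy $|e(P)|^2=2|G(P;z_2)|$. By Lemma \ref{lem:tube}, $|S|^2\le C|G(P;z_2)|\,\Theta'$ on this interval. Integration gives \eqref{overlap}.
\end{proof}

\begin{prop}\label{prop:lin}
Let $v_0$ and $h_0$ be tame and supported in $[-\ell,\ell]$. Let $h$ solve the linearization of mKdV about $v=\mcT_sv_0$, with $h(\cdot,0)=h_0$. Then
\[
h(0,s_*)\preceq\ell\sup_{|x|\le\ell/2}|h_0(x)| .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:apriori}, $W=v^2\pm v'$ is tame. The function $Z=2vh\pm h'$ solves $Z_s+Z'''=6(WZ)'$. For any solution of this equation with tame data $Z_0$ supported in $[-\ell,\ell]$, put $\mathcal Z=\int_0^\infty Z(y,s_*)\,dy$. We claim that
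\begin{equation}\label{claims}
\mathcal Z\preceq\ell\|Z_0\|_\infty,\qquad\text{and}\qquad \mathcal Z-\int_0^\infty Z_0\preceq0\quad\text{if $Z_0=0$ on $[-\tfrac\ell4,\tfrac\ell4]$}.
\end{equation}
The values of $\mathcal Z$ for the two signs differ by $2h(0,s_*)$, and those of $\int_0^\infty Z_0$ differ by $2h_0(0)$. Split $h_0$ smoothly into a part supported in $[-\ell/2,\ell/2]$ and a part vanishing on $[-\ell/4,\ell/4]$. The proposition then follows from \eqref{claims} and \eqref{interp}.

\emph{Step 1: a contour formula.} Let $F(z)=\int\Gamma_+^2Z_0\,dy$. For $s\ge0$ the Schwartz function $Z$ and its derivatives decay faster than any exponential at $+\infty$, by the weighted energy estimates of \cite{Ka}. By \eqref{lax}, $p=\psi_-^2$ solves the adjoint equation $p_s+p'''=6Wp'$. Hence $\int\psi_-^2Z$ is conserved, and we may evaluate $F$ at time $s_*$. Let $G(0,y)$ be the Green's kernel at that time. Using \eqref{square} at time $s_*$ for $y>0$, we get
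\[
F(z)=\text{entire}+2G(P)\int_0^\infty G(y,s_*)Z(y,s_*)\,dy-\int\operatorname{sgn}(y)\,G(0,y)^2Z(y,s_*)\,dy .
\]
For a fixed Schwartz potential, $2\varkappa G\to1$ uniformly as $|z|\to\infty$, and the kernel is $O(|\varkappa|^{-1}e^{-|y|\re\varkappa})$. By dominated convergence, $\frac i\pi\oint_{|z|=R}F\,dz\to\mathcal Z$ as $R\to\infty$.

Choose $\chi\in C_c^\infty(\{|z|<2\rho\})$ with $\chi=1$ for $|z|\le\rho$, $|\chi|\le C$, and $|\bar\partial\chi|\le C_N\rho^{-1}|\im z/\rho|^N$ for all $N$. Stokes' formula on the slit disc gives
\[
\Big|\mathcal Z-\frac2\pi\iint\bar\partial\chi\,F\,dA\Big|\le C\int_\rho^\infty|F(\lambda+i0)|\,d\lambda .
\]
Let $j_\pm$ be the Jost solutions and $\mathsf t$ the transmission coefficient. At $\lambda=k^2$ with $k>0$,
\[
|F|=\frac{|\mathsf t\,j_+(P)|^2}{4k^2}\Big|\int j_-^2Z_0\Big|,\qquad \im G(P)=\frac{|\mathsf t|^2\big(|j_+(P)|^2+|j_-(P)|^2\big)}{4k}.
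\]
By Lemma \ref{lem:wkb}(ii) and \eqref{mu}, the integral over $[\rho,\infty)$ is negligible.

\emph{Step 2: removing the entire part.} Let $z_i$ run over the non-real points of the grid $r\Z^2\subset\C$. Take a non-negative partition of unity $\chi_i$ subordinate to the discs $|z-z_i|<2r$, with $|\nabla\chi_i|\le C/r$, and put
\[
\Xi(y,z)=\sum_{|z_i|\le3\rho}\chi_i(z)\mathbf 1_{y>Y(z_i)} .
\]
Since $S$ is entire, $\iint\bar\partial(\chi\,\Xi)S^2dA=0$. By \eqref{square}, $\iint\bar\partial\chi\,\Gamma_+^2dA=K_1+K_2+K_3$, where
\begin{gather*}
K_1=\iint\bar\partial\chi\,\big((1-\Xi)\Gamma_+^2-\Xi\,\Gamma_-^2\big)dA,\qquad
K_2=2\iint\bar\partial\chi\;\Xi\,G(P)G(y,0)\,dA,\\
K_3=-\iint\chi\,\bar\partial\Xi\;S^2dA .
\end{gather*}
By \eqref{mu}, $|G|\le C\sqrt\rho/|\im z|$ on the support of $\chi$. Hence $|K_2|\le C$, and $\int|K_1|dy\le C$ by \eqref{tails}. Since $\sum\bar\partial\chi_i=0$, the function $\bar\partial\Xi(y,z)$ vanishes unless $y$ lies between two values $Y(z_i)$ whose discs contain $z$. So \eqref{overlap} and \eqref{mu} give
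\[
\int|K_3|\,dy\le Cr\sum_{|z_i|\le3\rho}\frac{|G(P;z_i)|}{|\im z_i|}\le\frac{C\sqrt\rho}r\log^2\frac\rho r\preceq\ell .
\]
Here we used that the sum of $r|G(P;z_i)|$ over one row of the grid is at most $C\sqrt\rho\log(\rho/r)$. This proves the first claim in \eqref{claims}.

\emph{Step 3: distant data.} By Lemma \ref{lem:tube}, $|Y(z_i)|\le\ell/8$. For $|y|\ge\ell/4$ we therefore have $\Xi=\mathbf 1_{y>0}$ on the support of $\chi$, and $K_3=0$. The integral of $|K_1|$ over $|y|\ge\ell/4$ is negligible. This follows from \eqref{tails} and \eqref{decay} where $|\im z|\ge1$, and from \eqref{tails} and the bound on $\bar\partial\chi$ where $|\im z|\le1$. In $K_2$ we replace $G$ by $\tilde G$, using Lemma \ref{lem:wkb}(i). The product $2\tilde G(P)\tilde G(y,0)$ equals $-1/(2z)$ plus a combination of $z^{-j}$ with $j\ge2$. Now $\iint\bar\partial\chi\,z^{-j}dA$ equals $-\pi$ for $j=1$ and vanishes for $j\ge2$. Thus $\frac2\pi K_2-\mathbf 1_{y>0}$ is negligible, which proves the second claim.
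\end{proof}

\begin{prop}\label{prop:stab}
Let $w_1$, $w_2$ and their residuals be tame on $[-\ell,\ell]\times[0,T]$, with $w_1=w_2$ at time zero. Then
\[
(w_1-w_2)(0,T)\preceq\jb T\sum_{i=1,2}\int_0^T\sup_{|x|\le\ell}|\Res w_i(x,s)|\,ds .
\]
\end{prop}

\begin{proof}
Let $\tilde w_i=\chi_0(x/\ell)w_i$, where $\chi_0\in C_c^\infty(-1,1)$ equals one near $[-1/2,1/2]$. Then $\tilde w_i$ and $\Res\tilde w_i$ are tame. Differentiating $\mcT_{T-s}\tilde w_i(s)$ in $s$ gives
\[
\tilde w_i(T)-\mcT_T\tilde w_i(0)=\int_0^Td\mcT_{T-s}(\tilde w_i(s))\Res\tilde w_i(s)\,ds .
\]
Proposition \ref{prop:lin} gives the assertion with $\ep^{-2\theta}\jb T$ in place of $\jb T$. The hypotheses persist when $\theta$ is decreased, so the extra factor can be dropped.
\end{proof}

\begin{prop}\label{prop:exist}
For data in a bounded subset of $C_b^\infty$, each equation in \eqref{mkdv} has a unique solution that is bounded in $C_b^\infty$ on compact subintervals of $[0,\infty)$. It is tame on $\R\times[0,\ep^{-1}]$.
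\end{prop}

\begin{proof}
By reflection it suffices to treat $g$. The functions $g^\ep=\mcT_s(\chi_0(\ep^2\cdot)g_0)$ are tame by Lemma \ref{lem:apriori}. By Proposition \ref{prop:stab} and \eqref{interp}, $g^\ep-g^{\ep/2}$ and its derivatives are negligible for $|x|,s\le\ep^{-1}$. So along $\ep=2^{-k}$ the $g^\ep$ converge to a solution that is tame for $|x|,s\le\ep^{-1}$. By Proposition \ref{prop:stab}, only one solution has this property. The construction therefore commutes with translations, and the bounds are uniform in $x$.
\end{proof}

\section{The Rescaled Lattice Equations}\label{sec:setup}

Write $u_n(t)=\ep U(\ep n,T)$ and $q_n(t)=\ep Q(\ep n-\ep/2,T)$. Define
\[
DF(X)=\frac{F(X+\frac\ep2)-F(X-\frac\ep2)}\ep,\qquad MF(X)=\frac{F(X+\frac\ep2)+F(X-\frac\ep2)}2 .
\]
Then $D(F_1F_2)=DF_1\,MF_2+MF_1\,DF_2$ and $M^2=1+\ep^2D^2/4$. The system \eqref{fput}, \eqref{potential} becomes
\begin{equation}\label{scaled}
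U_T=cDQ,\qquad Q_T=cDU-4D(U^3).
\end{equation}
The $C^k$ norms of lattice functions are defined using $D$.

In case (a) of Assumption \ref{as:1} put $I_\pm=\{\pm X\ge0\}$. In case (b) put $I_+=\R$ and $I_-=\emptyset$. The overlap of the two waves is measured by
\[
\beta(T)=\|U-f_++MQ\|_{C^1(I_+)}+\|U-f_+-MQ\|_{C^1(I_-)} .
\]
Since \eqref{scaled} is an ODE in $\ell^\infty$, its solution exists as long as it is bounded. Let $T_*\le\ep^{-7/10}$ be the largest time such that on $[0,T_*]$
\begin{equation}\label{boot}
\|U-U_\app\|_{C^3}+\|Q-Q_\app\|_{C^3}\le1,\qquad \int_0^T\beta\le\ep^{1/4}.
\end{equation}
By Proposition \ref{prop:exist}, $\|(U,Q)\|_{C^3}\preceq1$ on $[0,T_*]$.

In the next section we extend $U$ and $Q$ to all $X\in\R$. For functions on the line that satisfy \eqref{scaled}, put
\[
a=\tfrac12(U-f_+-Q),\qquad b=\tfrac12(U-f_++Q),\qquad A=f_++a,\qquad \partial_\pm=\partial_T\pm c\partial_X .
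\]
Then $U=A+b$ and
\begin{equation}\label{ab}
a_T=-cDa+2D(U^3),\qquad b_T=cDb-2D(U^3).
\end{equation}
Reflection in $X$ exchanges the roles of $a$ and $b$. By Taylor's formula,
\begin{equation}\label{taylor}
D=\partial+\ep^2\partial^3M_1,\qquad cD=c\partial+\partial^3+\ep^2\partial^5M_2,
\end{equation}
where $M_1,M_2$ are fixed multiples of averages of translations by at most $\ep/2$.

The approximate Riemann invariants are $w=A-c^{-1}U^3$ and $\tilde b=b-c^{-1}U^3$. From \eqref{ab} and $U_T=cD(U-2a)=cD(2b-U)$ we find
\begin{equation}\label{riemann}
w_T=-(c-6U^2)Dw-\Sigma,\qquad \tilde b_T=(c-6U^2)D\tilde b+\Sigma,
\end{equation}
where $\Sigma=3U^2DU-D(U^3)-6c^{-1}U^2D(U^3)$. If $U$ and $Q$ are tame, then
\begin{equation}\label{source}
\Sigma=\ep^2\mcS(U)+\Op(\ep^4),\qquad \mcS(U)=\tfrac18U_X^3-\partial_X\big(\tfrac38UU_X^2+\tfrac3{20}U^5\big).
\end{equation}
In that case, regarding $w$ as a function of $x=X-cT$ and $T$,
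\begin{equation}\label{resw}
\Res w=6b(2A+b)A_X+\Op(\ep^2).
\end{equation}

\section{Preparatory Estimates}\label{sec:est}

Throughout this section $0\le T\le T_*$. We first show, in two stages, that the lattice solution stays smooth. In the next two proofs $[F]$ denotes $\ep\sum\omega F$ or $\int\omega F$, where the weight $\omega$ has width $\ep^{-10}$ and an arbitrary center. A derivative that falls on $\omega$ gains a factor $\ep^{10}$.

\begin{lem}\label{lem:freq}
For every $n$, $\|D^n(U,Q)\|_\infty\preceq\ep^{-7-7n/20}$.
\end{lem}

\begin{proof}
Let $\mcN_n^2=\sum_{j\le n}[(D^jU)^2]+[(D^jQ)^2]$. The $C^3$ bound gives $\mcN_4\preceq\ep^{-6}$. Let $n\ge5$. Put $\tau=cT$, $y_j=\partial_\tau^jU$ and $z_j=\partial_\tau^jQ$. By \eqref{scaled}, the pair $(y_j,z_j)$ equals $(D^jU,D^jQ)$ or $(D^jQ,D^jU)$, plus $\ep^2$ times a sum of products of translated differences of order $j$. We can therefore apply Lemma \ref{lem:prod} to products of the $y_j$ and $z_j$.

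Summation by parts gives
\[
\frac d{d\tau}\tfrac12\big([y_n^2]+[z_n^2]\big)=\frac{\ep^2}6[y_{n+1}\partial_\tau^n(U^3)]+\Op(\ep^{10}\mcN_n^2).
\]
Modulo total derivatives, a monomial in which the highest derivative occurs only once can be replaced by monomials whose highest derivative is lower. Repeating this, we get
\[
y_{n+1}\partial_\tau^n(U^3)=\partial_\tau\mcP+c_n(U^2)_\tau y_n^2+\mcR .
\]
Here $c_n$ is a constant, $\mcP$ has order $2n$ with factors of order at most $n$, and $\mcR$ has order $2n+1$ with factors of order at most $n-1$. By Lemma \ref{lem:prod} with $d=3$, $[\mcP]\preceq\mcN_n^2$ and $[\mcR]\preceq\mcN_{n-1}^2$.

To cancel the middle term, put
\[
\alpha=\tfrac12U^2+\tfrac12(MQ)^2+f_+U,\qquad p=(MU+f_+)Q .
\]
The product rule and \eqref{scaled} give $\alpha_\tau-Dp\preceq\ep^2$, $p_\tau-D\alpha\preceq\ep^2$, and
\begin{equation}\label{cross}
(U^2)_\tau-Dp=(U-f_+)DQ-MQ\,MDU+\Op(\ep^2)\preceq\beta+\ep .
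\end{equation}
For the last bound, note that the middle expression is $2(a\,MDb-b\,MDa)+\Op(\ep^2)$ if $a,b$ are defined with $MQ$ in place of $Q$.

Let $y=y_{n-1}$, $z=z_{n-1}$ and $k=1-\ep^2U^2/2$. Then $y_\tau=Dz$ and $z_\tau=D(ky)+\ep^2Z$, where $Z$ has order $n$ and factors of order at most $n-1$. Define
\[
\mathcal J=\tfrac12[\alpha ky^2]+\tfrac12[M\alpha\;z^2]+[p\,z\,My].
\]
We sum by parts and use $z(X+\frac\ep2)z(X-\frac\ep2)=M(z^2)-\frac{\ep^2}2(Dz)^2$. The result is
\[
\frac{d\mathcal J}{d\tau}=\frac{\ep^2}4[Dp\;y_n^2]+\tfrac12\big[(\alpha_\tau-Dp)(y^2+M(z^2))\big]+[(p_\tau-D\alpha)z\,My]+\Op(\ep^2\mcN_{n-1}^2).
\]
The second and third terms can be included in the error. Hence
\[
\mathcal E=\tfrac12([y_n^2]+[z_n^2])-\tfrac{\ep^2}6[\mcP]-\tfrac23c_n\mathcal J
\]
satisfies, by \eqref{cross},
\[
\mathcal E=\tfrac12\mcN_n^2+\Op(\ep^2\mcN_n^2+\mcN_{n-1}^2),\qquad
\frac{d\mathcal E}{dT}\preceq(\beta+\ep)\mcN_n^2+\mcN_{n-1}^2 .
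\]
We integrate and absorb the terms with $\mcN_n$, using \eqref{boot}. This gives $\sup\mcN_n^2\preceq\ep^{-10}+\ep^{-7/10}\sup\mcN_{n-1}^2$. By induction $\mcN_n\preceq\ep^{-6-7n/20}$. Since the center of the weight is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:tame}
There are tame functions on $\R\times[0,T_*]$ that agree with $U$ and $Q$ on the lattices, satisfy \eqref{scaled}, and have the initial values $U_\app+\ep^2r_1$ and $Q_\app+\ep^2r_2$. Each of these properties holds up to errors that are negligible with all their derivatives.
\end{lem}

\begin{proof}
Put $K=\ep^{-2/5}$. Choose a real $\varphi$ with $\hat\varphi\in C_c^\infty$ equal to one near zero, and let
\[
\mathcal IF(X)=\ep K\sum_{X'}F(X')\varphi(K(X-X')),
\]
where $X'$ runs over the lattice carrying $F$. This operator commutes with $D$, and it reproduces polynomials by Poisson summation. So $|\mathcal IF-F|\le C_nK^{-n}\|D^nF\|_\infty$ on the lattice. By Lemma \ref{lem:freq} this is negligible for $F=U,Q,U^3$. A bounded function with spectrum in $[-CK,CK]$ is controlled by its lattice values, so $\mathcal I(U^3)-(\mathcal IU)^3$ is negligible with all derivatives. Thus $\mathcal IU$ and $\mathcal IQ$ have all the stated properties except possibly tameness. We denote them again by $U,Q$ and omit negligible errors. Since $\partial/D$ is bounded on such functions,
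\[
\|(a,b)\|_{C^3}\preceq1,\qquad \|a\|_{C^1(I_-)}+\|b\|_{C^1(I_+)}\preceq\beta+\ep .
\]

Now let $\mcN_n^2=\ep^{-10}+\sum_{j\le n}[(\partial^ja)^2+(\partial^jb)^2]$, so that $\mcN_3\preceq\ep^{-5}$. Let $n\ge4$. Any product $\Pi$ of derivatives of $a,b$, of order at most $2n+3$ and possibly with translated factors, satisfies
\begin{equation}\label{bern}
[\Pi]\preceq K^3\mcN_n^2 .
\end{equation}
To see this, integrate by parts until no factor has order above $n+2$. Then remove up to three derivatives from the highest factors by writing $\partial$ as $K$ times a convolution, and apply Lemma \ref{lem:prod} with $d=0$. Call a term \emph{admissible} if it is $\Op((\ep^2K^3+\beta)\mcN_n^2)$. Note that $\ep\le\ep^2K^3$. All terms below in which a derivative falls on $\omega$ are admissible.

Let $\mathcal E=[\frac12(\partial^nA)^2+P_n(A)]$, let $\mcG_0$ be the variational derivative of \eqref{Hn} at $A$, and put $\mcG=\partial\mcG_0$. Up to admissible terms $d\mathcal E/dT=[\mcG_0A_T]$. By \eqref{ab} and \eqref{taylor},
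\[
A_T=\big(-cA_X-A_{XXX}+6A^2A_X\big)-\ep^2\partial^5M_2A+2\ep^2\partial^3M_1(U^3)+2(U^3-A^3)_X .
\]
The first bracket times $\mcG_0$ is a total derivative, because $\mathcal H_n$ is conserved. The operator $\partial^5M_2$ is skew-adjoint, so its pairing with the leading part of $\mcG_0$ leaves only terms from the weight. The other terms with a factor $\ep^2$ are admissible by \eqref{bern}. What remains is
\[
-2\big[\mcG\,(3A^2b+3Ab^2+b^3)\big].
\]

Both $\mcG$ and $A\mcG$ are total derivatives, the latter by translation invariance. Hence $A^2\mcG$ equals $a^2\mcG$ modulo total derivatives. As in the previous proof, $a^2\mcG$ reduces to a sum $\mcR$ of products of at least three factors $\partial^ja$, with $j\le n$ and total order at most $2n+1$. Apply Lemma \ref{lem:prod} with $d=1$ on $I_+$, where $b$ is small, and on $I_-$, where $a$ is small. This shows that $[\mcR b]$ is admissible.

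All the other terms have the form $[\mcP(A)_X\,b^i]$, where $\mcP$ has order at most $2n$. The quantities $\partial_+A$ and $\partial_-b$ consist of terms of order at most three. So \eqref{bern} gives
\[
\frac d{dT}[\mcP(A)b^i]=-2c\,[\mcP(A)_X\,b^i]+\Op(K^3\mcN_n^2).
\]
Each such term is therefore admissible, up to the time derivative of a quantity that is $\Op(\ep^2K^3\mcN_n^2)$.

We have $[P_n(A)]\preceq\mcN_{n-1}^2$ and $\ep^2K^3T_*\le\ep^{1/10}$. Integration yields $\sup\mcN_n^2\preceq\sup\mcN_{n-1}^2+\ep^{1/10}\sup\mcN_n^2$. Hence $\mcN_n\preceq\ep^{-5}$ for every $n$. The exponent does not depend on $n$, so interpolation with the supremum bound proves tameness.
\end{proof}

From now on $U,Q$ denote these extensions. The emitted wave is
\begin{equation}\label{zeta}
\zeta(X,T)=\ep^2\int_0^T\mcS(A)(X+c(T-s),s)\,ds .
\end{equation}

\begin{lem}\label{lem:emit}
On $I_+$ we have $b-\zeta\preceq\ep^2\jb T^{1/2}+\jb{cT}^{-1}$, and the last term is absent in case (b). Consequently, for every $k$,
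\begin{equation}\label{small}
\|b\|_{C^k(I_+)}+\|a\|_{C^k(I_-)}\preceq\ep^2\jb T+\jb{cT}^{-1}.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_-\zeta=\ep^2\mcS(A)$ and $\zeta\preceq\ep^2T$. Since $2c\partial_X=\partial_+-\partial_-$ and $\partial_+A$ is tame, we also have $\zeta_X\preceq\ep^4\jb T$.

Fix $T$, a point $X_0\in I_+$ and $\theta\in(0,1/4]$. Put $\ell=\ep^{-\theta}\jb T$ and $y_0=X_0+cT$. For $0\le s\le T$ let $\|\cdot\|$ be the norm of $L^2(\omega)$, where $\omega=\jb{(X+cs-y_0)/\ell}^{-4}$, so that $\partial_-\omega=0$. The function $\xi=\tilde b-\zeta$ is tame, and $U=A+\xi+\Op(\ep^2\jb T)$. By \eqref{riemann}, \eqref{source} and \eqref{interp},
\[
\partial_-\xi=\xi_{XXX}-6(A+\xi)^2\xi_X+Z,\qquad \|Z\|\preceq\ep^2\jb T\|\xi\|+\ep^4\jb T\ell^{1/2}.
\]
Let $\mathcal E=\int\omega\big(\xi^2+c^{-1}(3A^2\xi^2+4A\xi^3)\big)$, which is comparable to $\|\xi\|^2$. Since $\partial_-A=-2cA_X+\partial_+A$,
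\[
\frac{d\mathcal E}{ds}=\int\omega\,\partial_X\big(2\xi\xi_{XX}-\xi_X^2-6A^2\xi^2-8A\xi^3-3\xi^4\big)+\Op\big(\ep^2\|\xi\|^2+\|\xi\|\|Z\|\big).
\]
The integral is $\Op(\ell^{-1}\|\xi\|^2)$. As $T/\ell\le\ep^\theta$ and $\ep^2\jb T^2\le2\ep^{3/5}$, we obtain
\[
\sup_{s\le T}\|\xi\|\preceq\|\xi(0)\|+\ep^4\jb T^2\ell^{1/2}\preceq\|f_0-f_+\|+\ep^2\ell^{1/2},
\]
where the last norm is taken at $s=0$. It vanishes in case (b). In case (a) it is at most $C\ell^{3/2}/\jb{y_0}$, and $y_0\ge cT$. Finally, $\xi(X_0,T)\preceq\|\xi(T)\|$ by \eqref{interp}, and $\theta$ is arbitrary. This proves the first assertion. The bound \eqref{small} follows by \eqref{interp} and reflection.
\end{proof}

\section{Long-Time Approximation of FPUT}\label{sec:main}

We can now combine the stability estimate with the bound on the emitted wave.

\begin{theorem}\label{thm:main}
Let $\delta>0$. There are $\ep_0,C>0$, depending only on $\delta$, $\mathfrak B$ and $C_0$, with the following property. If $0<\ep<\ep_0$ and Assumptions \ref{as:1} and \ref{as:2} hold, then the solution of \eqref{fput}, \eqref{potential} exists in $\ell^\infty(\Z)$ for
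\[
0\le t\le\ep^{-11/3+\delta}.
\]
For these $t$ and all $n\in\Z$, with $T=\ep^3t/24$,
\begin{multline*}
\big|u_n(t)-\ep f(\ep(n+t),T)-\ep g(\ep(n-t),T)+\ep f_+\big|\\
+\ep^{-1}\big|\dot u_n(t)-\ep^2f_x(\ep(n+t),T)+\ep^2g_x(\ep(n-t),T)\big|\le C\ep^{3-\delta}(1+\ep^3t)^3 .
\end{multline*}
The same bound holds for $|q_n(t)-\ep Q_\app(\ep n-\ep/2,T)|$. In particular, the error is $O(\ep^{1+2\delta})$ on the whole interval.
\end{theorem}

\begin{proof}
At every point, \eqref{small} bounds either $b$ or $A_X$. So by \eqref{resw}, on $\R\times[0,T_*]$,
\[
\Res w\preceq\ep^2\jb T+\jb{cT}^{-1}.
\]
The integral of the right side over $[0,T]$ is $\Op(\ep^2\jb T^2)$. The function $w(x,0)-g_0(x)$ is $O(\ep^2)$ with all derivatives. Subtracting it from $w(x,T)$ changes the residual by $\Op(\ep^2)$. We apply Proposition \ref{prop:stab}, centered at an arbitrary point, to the resulting function and $g$. This gives $w-g\preceq\ep^2\jb T^3$. The reflected argument compares $f_++\tilde b$ with $f$. By \eqref{interp},
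\begin{equation}\label{final}
\|U-U_\app\|_{C^k}+\|Q-Q_\app\|_{C^k}\preceq\ep^2\jb T^3\qquad(0\le T\le T_*,\ k\ge0).
\end{equation}
Moreover, \eqref{small} gives $\int_0^{T_*}\beta\preceq\ep^2\jb{T_*}^2+\ep T_*\preceq\ep^{3/10}$. So for small $\ep$ the second inequality in \eqref{boot} is strict on $[0,T_*]$. By \eqref{final}, the first is strict as long as $T\le\ep^{-2/3+\delta}$. Hence $T_*\ge\ep^{-2/3+\delta}$. The theorem follows from \eqref{final} and $\dot u_n=\ep^2DQ(\ep n,T)$.
\end{proof}

\section{Optimality of the Time Scale}\label{sec:sharp}

We now show that beyond the exponent $11/3$ the approximation loses every power of accuracy, even for a single wave.

\begin{theorem}\label{thm:sharp}
There exist $g_0\in C_b^\infty$ and $\ep_k\to0$ with the following property. Take $\ep=\ep_k$, $f_0=f_+=0$ and $r_1=r_2=0$ in Assumption \ref{as:2}. For every $\delta>0$ and all large $k$, there is a time $0\le t\le\ep^{-11/3-\delta}$ in the interval of existence at which
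\[
\sup_n\big|u_n(t)-\ep g(\ep(n-t),\ep^3t/24)\big|>\ep^{1+\delta}.
\]
\end{theorem}

The profile is built from a periodic solution, tilted so that its emission adds up in phase. The emitted wave moves the spectrum, and we detect this through the rotation number in a spectral gap, a notion due to Johnson and Moser \cite{JM}.

We use the following facts from finite-gap theory \cite{DMN,FFM,KaPo}. Let
\[
E=[E_0,E_1]\cup\dots\cup[E_{2n},\infty),\qquad R(z)=\prod_{j=0}^{2n}(E_j-z).
\]
There are unique real polynomials $p_1,p_3$, of degrees $n$ and $n+1$, such that $p_1/\sqrt R$ and $p_3/\sqrt R$ have zero integral over each of the $n$ gaps and
\begin{equation}\label{abel}
\kappa_E=\int_{E_0}^z\frac{p_1}{\sqrt R}=\varkappa+\frac{k_1}\varkappa+\frac{k_3}{\varkappa^3}+\cdots,\qquad
\Omega_E=\int_{E_0}^z\frac{p_3}{\sqrt R}=-4\varkappa^3-\frac{12k_3}\varkappa+\cdots
\end{equation}
at infinity. The coefficient $-12k_3$ comes from Riemann's bilinear relation. These objects depend smoothly on the edges. Their real parts vanish on $E$, and their imaginary parts are constant on the upper side of each gap.

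Suppose that $E$ is the spectrum of a periodic potential $\mcW$, and let a bar denote the mean over a period. Then $G=\prod_{i=1}^n(\mu_i(x)-z)/(2\sqrt R)$ with real $\mu_i$. At $z=E_j$ the numerator is a non-zero multiple of $\phi_j^2$, where $\phi_j$ is the periodic or antiperiodic eigenfunction. Also
\[
\overline G=-\frac{d\kappa_E}{dz},\qquad k_1=\tfrac12\overline\mcW,\qquad k_3=-\tfrac18\overline{\mcW^2}.
\]
Finite-gap potentials are dense in $H^1(\R/2\pi\Z)$, and their KdV evolution is smooth and quasi-periodic in time.

The function $\Phi_0=\sin x+\sin2x$ has $\overline{(\Phi_0')^3}=3/2$. It is the logarithmic derivative of the periodic ground state of the potential $\Phi_0^2+\Phi_0'$. Approximate this potential in $H^1$ by a finite-gap potential, add a constant so that $E_0=0$, and let $\mcW(x,\sigma)$ be its KdV evolution with time $\sigma$. Let $\Phi(x,\sigma)$ be the logarithmic derivative of the ground state. Then $\mcW=\Phi^2+\Phi_x$, and $\Phi$ solves mKdV by \eqref{lax} with $z=0$. As $\Phi(\cdot,0)$ is $C^1$-close to $\Phi_0$, the quasi-periodic function
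\[
\mathsf d(\sigma)=\overline{\Phi_x^3}(\sigma)
\]
is not identically zero. From now on $E$ is the spectrum of $\mcW$. Put
\[
\mcF=\tfrac32\mathsf d\,(2\Phi+\partial_x)(\Phi\Phi_x),\qquad \gamma_j(\sigma)=\overline{\mcF\phi_j^2}\Big/\,\overline{\phi_j^2}.
\]
Integration by parts gives
\begin{equation}\label{means}
\overline\mcF=0,\qquad \overline{\mcW\mcF}=\tfrac32\mathsf d\;\overline{(2\Phi^3-\Phi_{xx})\Phi\Phi_x}=\tfrac34\mathsf d^2 .
\end{equation}
Let $\hat\gamma_j$ and $\mathsf m>0$ be the mean values in $\sigma$ of $\gamma_j$ and $\frac34\mathsf d^2$.

The next lemma uses a zero-counting argument of the kind familiar from Whitham theory \cite{Le}.

\begin{lem}\label{lem:nondeg}
Let $\partial_\gamma$ denote the derivative with respect to the edges in the direction $(\hat\gamma_j)$. Then $\partial_\gamma k_1=0$ and $\partial_\gamma k_3=-\mathsf m/4$. The function $\partial_\gamma\kappa_E$ is real in every gap, while $\im\partial_\gamma\Omega_E\ne0$ in some gap.
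\end{lem}

\begin{proof}
The mean in $\sigma$ of $\overline{G\mcF}$ has the form $\pi_1/\sqrt R$ with a real polynomial $\pi_1$. By \eqref{series} and \eqref{means} it is asymptotic to $-\mathsf m/(4\varkappa^3)$. So $\pi_1\neq0$ and $\deg\pi_1=n-1$. Also $\pi_1(E_j)=-\hat\gamma_jp_1(E_j)$. Near $E_j$ we have $\partial_\gamma\kappa_E=-\hat\gamma_jp_1/\sqrt R+O(1)$. Thus $\re(\partial_\gamma\kappa_E-\pi_1/\sqrt R)$ is bounded and harmonic off $E$, and it vanishes on $E$. Hence $\partial_\gamma\kappa_E=\pi_1/\sqrt R$. This gives all the assertions but the last.

Suppose that $\partial_\gamma\Omega_E$ is real in every gap. By Schwarz reflection, $\pi_3=\sqrt R\,\partial_\gamma\Omega_E$ is then a polynomial of degree at most $n$, and $\pi_3(E_j)=-\hat\gamma_jp_3(E_j)$. The polynomial $\pi_3p_1-\pi_1p_3$ has degree at most $2n$ and vanishes at the $2n+1$ edges, so it is zero. Since $\deg\pi_1<\deg p_1$, the polynomials $p_1$ and $p_3$ have a common zero.

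The zeros of $p_1$ are simple, with one in each gap. So for some real $\alpha$ the polynomial $p_3-\alpha p_1$ has a double zero. Its degree is $n+1$, so it changes sign at most $n-1$ times. But it changes sign in each of the $n$ gaps, because its gap integrals vanish. This is a contradiction.
\end{proof}

Fix $0<\delta<1/100$, and put
\[
T_1=\tfrac1{48}\ep^{-2/3-\delta},\qquad T_2=\ep^{-2/3+\delta},\qquad \nu=\tfrac12\ep^2T_1^2,\qquad \sigma(x,T)=T+\frac x{2c}.
\]
Note that $\nu T_2$ is a constant multiple of $\ep^{-\delta}$. The following two lemmas are proved in Appendix \ref{app}. In both, $W$ is bounded in $C_b^\infty$ uniformly in $\ep$ and time.

\begin{lem}\label{lem:edges}
Suppose that $W=\mcW(x,\sigma)+o(1)$ in $C^1$ on $[0,T_1]$, that the difference is $O(\ep^2)$ at $T=0$, and that uniformly
\begin{equation}\label{forced}
W_T+W_{xxx}-6WW_x=\ep^2T\mcF(x,\sigma)+o(\ep^2T_1).
\end{equation}
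Then the spectrum of $L(T_1)$ is contained in an $n$-gap set $E'$ with edges $E_j+\nu\hat\gamma_j+o(\nu)$.
\end{lem}

\begin{lem}\label{lem:rot}
Let $W$ solve KdV for $0\le s\le T_2$, with spectrum in $E'\cap[0,\infty)$, where $E'$ is an $n$-gap set with edges $E_j+o(1)$. Fix a constant $\Lambda\ge2\sup W+8$. Suppose that along a path $x=x_0+\Lambda s$,
\begin{equation}\label{flux}
\frac1{2T_2}\int_0^{T_2}(\Lambda W+3W^2-W_{xx})\,ds\le\Lambda k_1(E')-12k_3(E')+o(\nu).
\end{equation}
Let $\lambda$ be the midpoint of a gap of $E$, and let $\Delta$ be the increment along the path of
\[
\arg(\psi_-'-i\psi_-)-\arg(\psi_+'+i\psi_+)\qquad\text{at }z=\lambda .
\]
Then $\Delta/(2T_2)=\im(\Omega_{E'}+\Lambda\kappa_{E'})(\lambda+i0)+o(\nu)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first use the profiles $g_0^\ep(x)=\Phi(x,x/(2c))$, which form a bounded subset of $C_b^\infty$. We claim that for all small $\ep$ the error in $u$ reaches $\ep^{1+\delta}$ by the time $\ep^{-11/3-\delta}$. Suppose not. Then along a sequence $\ep\to0$ the solution exists and $|U-U_\app|\le\ep^\delta$ for $T\le2T_1$.

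\emph{Step 1: the emitted wave.} Up to time $\min(T_*,2T_1)$ we have $b\preceq\ep^2T_1$ by Lemma \ref{lem:emit}, and $Q=2b-U$. By \eqref{interp} the first inequality in \eqref{boot} is strict there. The second is strict as in Section \ref{sec:main}. So $T_*\ge2T_1$.

The function $\Phi(x,\sigma(x,T))$ has residual $O(\ep^2)$. By Proposition \ref{prop:stab} it differs from $g$ by $\Op(\ep^2T_1^2)$. Hence $A$ and $w$ equal $\Phi(x,\sigma)+\Op(\ep^\delta)$, with all derivatives. Along the line of integration in \eqref{zeta} the variable $\sigma$ is constant, while $x$ moves with speed $2c$. Since $\overline{\mcS(\Phi)}=\mathsf d/8$, Lemma \ref{lem:emit} gives
\[
b=\tfrac18\ep^2T\,\mathsf d(\sigma)+\Op(\ep^{2+\delta}T_1).
\]
By \eqref{resw} and \eqref{interp}, $\Res w=\frac32\ep^2T\mathsf d\,\Phi\Phi_x+\Op(\ep^{2+\delta}T_1)$ with all derivatives. By \eqref{miura}, $W=w^2+w_x$ satisfies the hypotheses of Lemma \ref{lem:edges}. Let $E'$ be the set which that lemma provides.

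Let $\operatorname{av}$ denote the average over $|x|\le\ep^{-10}$. We average \eqref{forced} against $1$ and $2W$, integrate in time, and use \eqref{means}. At time $T_1$ this gives, by Lemma \ref{lem:nondeg},
\begin{equation}\label{av}
\begin{aligned}
\operatorname{av}W&=\overline\mcW+o(\nu)=2k_1(E')+o(\nu),\\
\operatorname{av}W^2&=\overline{\mcW^2}+2\nu\mathsf m+o(\nu)=-8k_3(E')+o(\nu).
\end{aligned}
\end{equation}

\emph{Step 2: the phases drift.} Let $v$ be the exact mKdV solution with initial value $w(\cdot,T_1)$, given by Proposition \ref{prop:exist}. By Proposition \ref{prop:stab},
\[
v(x,s)-w(x,T_1+s)\preceq\ep^2T_1T_2^2\le\ep^\delta\qquad(0\le s\le T_2).
\]
Thus $\tilde W=v^2+v_x$ is a KdV solution with spectrum in $E'\cap[0,\infty)$, and it equals $\mcW(x,\sigma(x,T_1+s))+o(1)$ with all derivatives. By the conservation laws it satisfies \eqref{av} for all $s\le T_2$. Averaging over $x_0$, we find a path on which \eqref{flux} holds for $\tilde W$.

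On the same path consider the periodic solution $\mcW(x,\sigma(x_0,T_1)+s)$. It satisfies \eqref{flux} with $E$ in place of $E'$. Indeed, the form $\mcW\,dx+(3\mcW^2-\mcW_{xx})\,ds$ is closed, so its integral along the path is $T_2(\Lambda\overline\mcW+3\overline{\mcW^2})+O(1)$.

The two potentials are uniformly bounded and differ by $o(1)$ within distance $\ep^{-1}$ of the path. The midpoint $\lambda$ of a gap stays at a positive distance from both spectra. By the resolvent identity and the exponential decay of the Green's kernels, the directions of $(\psi_\pm,\psi_\pm')$ for the two potentials differ by $o(1)$ all along the path. So the two increments $\Delta$ differ by $o(1)$. Applying Lemma \ref{lem:rot} to both, we obtain in every gap
\[
\im(\Omega_{E'}+\Lambda\kappa_{E'})(\lambda+i0)-\im(\Omega_E+\Lambda\kappa_E)(\lambda+i0)=o(\nu).
\]
This contradicts Lemma \ref{lem:nondeg} and proves the claim.

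\emph{Step 3: a single profile.} Choose $\delta_k\to0$ and $\ep_k\to0$ such that the claim holds for $(\delta_k,\ep_k)$. Let $t_k$ be the first time at which the error equals $\ep_k^{1+\delta_k}$, and let $n_k$ be a site where it is at least half of this value. Take the piece of $g_0^{\ep_k}$ on $|x-\ep_kn_k|\le\ep_k^{-10}$. Translate these pieces by multiples of $\ep_k$ to well-separated intervals, and join them by smooth cutoffs of unit width. This defines $g_0\in C_b^\infty$.

Now let $\delta>0$ be arbitrary. Suppose that for some large $k$ the error for $g_0$ stays at most $\ep_k^{1+\delta}$ up to time $t_k$. Then the lattice solutions for $g_0$ and for the translate of $g_0^{\ep_k}$ both satisfy $|u_n|\le1$. By Gr\"onwall's inequality with an exponential weight, they differ by at most $C\exp(Ct_k-\ep_k^{-10})$ at the translated site $n_k$. By Proposition \ref{prop:stab}, the two mKdV approximations differ there by a negligible amount. This is impossible once $\delta_k<\delta/2$ and $k$ is large.
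\end{proof}

\appendix

\section{Proofs of Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
We use a trace formula in the spirit of \cite{DT}. For a real Schwartz function $v$, consider the system
\[
\Psi_1'=-ik\Psi_1+v\Psi_2,\qquad \Psi_2'=v\Psi_1+ik\Psi_2,
\]
with Jost solutions $\Psi^-\sim(e^{-ikx},0)$ at $-\infty$ and $\Psi^+\sim(0,e^{ikx})$ at $+\infty$. Its reflection coefficient $\mathsf r$ satisfies the trace identities \cite{FT}
\[
\int k^{2n}\log\frac1{1-|\mathsf r|^2}\,dk=C_n\mathcal H_n(v).
\]
The quotients $s_+=\Psi_1^+/\Psi_2^+$ and $s_-=\Psi_2^-/\Psi_1^-$ are analytic and bounded by one for $\im k>0$. Their Riccati equations give $s_\pm=\pm v(x)/(2ik)+O(k^{-2})$ up to the real axis. By Cauchy's theorem $\int_\R(s_--\bar s_+)\,dk=\pi v(x)$. Evaluating the Wronskians that define $\mathsf r$ at the point $x$ gives $|\mathsf r|=|s_--\bar s_+|/|1-s_+s_-|$. Hence, for $n\ge1$ and any $k_0>0$,
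\[
|v(x)|\le\frac2\pi\int|\mathsf r|\,dk\le Ck_0+Ck_0^{1/2-n}\mathcal H_n(v)^{1/2}.
\]
Thus $\|v\|_\infty^{2n+1}\le C\mathcal H_n(v)$.

For $v=\mcT_sv_0$ we have $\mathcal H_n(v)=\mathcal H_n(v_0)\preceq\ep^{-2}$ for all $n$, so $\|v\|_\infty\preceq1$. Lemma \ref{lem:prod} gives $\int P_n(v)\preceq\|v\|_{H^{n-1}}^2$. By induction $\|v\|_{H^n}\preceq\ep^{-1}$ for all $n$. Interpolation with the supremum bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
We have $\sum(j_i-d)_+\le2(s-d)$. This is clear if at most two of the $j_i$ exceed $d$. Otherwise the sum is at most $2s+d-3d$. So we can choose $\theta_i\in[(j_i-d)_+/(s-d),1]$ with $\sum\theta_i=2$. The Gagliardo-Nirenberg inequality on unit intervals, summed against the weight, gives
\[
\|\partial^{j_i}F\|_{L^{2/\theta_i}(I,\omega)}\le C\|F\|_{C^d(I)}^{1-\theta_i}\|F\|_{H^s(I,\omega)}^{\theta_i}.
\]
Now apply H\"older's inequality. For translations use $\omega(X+y)\le C\jb y^4\omega(X)$. For the lattice version, apply the result to the B-spline series of degree $s$ with coefficients $F$. Its $j$th derivative has $L^p$ norms equivalent to those of $D^jF$.
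\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wkb}]
The series \eqref{series} is the formal solution of $2GG''-(G')^2+1=4(W-z)G^2$. Its coefficients are real differential polynomials in $W$. Define $\tilde W$ by the same equation with $\tilde G$ in place of $G$. Since $W$ is tame and $|z|\ge\ep^{-\theta}$, a long enough partial sum gives $|\tilde W-W|\le C|z|^{-N'}$ for any prescribed $N'$. The functions
\[
\tilde\psi_\pm=\tilde G^{1/2}\exp\Big(\mp\int\frac{dx}{2\tilde G}\Big)
\]
solve the eigenvalue equation with potential $\tilde W$ and have Wronskian one.

The function $1/(2\tilde G)$ is imaginary for imaginary $\varkappa$. It equals $\varkappa(1+o(1))$, and its $\varkappa$-derivative is $1+o(1)$. Hence its real part is at least $\frac12\re\varkappa$. Put $d=\dist(z,[0,\infty))$. The Green's kernel for $\tilde W$ then has squared $L^2$ norm at most $C|z|^{-1/2}d^{-1}$ in one variable. For $W$ the corresponding quantity is $\int|\lambda'-z|^{-2}d\mu\le C|z|^{1/2}d^{-2}$, by \eqref{mu} with $|z|$ in place of $\rho$. The resolvent identity gives (i).

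For (ii), note that $\ell$ is bounded by a power of $|k|$. Normalize $\tilde\psi_-$ to equal $e^{-ikx}$ for $x<-\ell$. By variation of constants, it differs from $j_-$ on $[-\ell,\ell]$ by $O(\ell|k|^{-2N'})$. The phase of $\tilde\psi_-^2$ has derivative $-2k(1+o(1))$. Its higher derivatives and the amplitude are tame. Repeated integration by parts in $\int\tilde\psi_-^2Z_0$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edges}]
Take a partition $\sum\chi_i^2=1$ at scale $\ep^{-1}$. On the support of $\chi_i$, the potential $W(\cdot,0)$ is within $C\ep$ of a potential with spectrum $E$. So for $\phi\in H^2$ and real $e$,
\[
\dist(e,E)\|\phi\|_2\le C\|(L(0)-e)\phi\|_2+C\ep\|\phi\|_{H^1}.
\]
In particular, the spectrum of $L(0)$ lies within $C\ep$ of $E$.

Let $\mcR$ be the right side of \eqref{forced}, and let $\mathsf P=-4\partial^3+6W\partial+3W_x$. Then $L_T=[\mathsf P,L]+\mcR$, and the flow of $\psi_T=\mathsf P\psi$ is unitary. Let $e\le E_{2n}+1$ belong to the spectrum of $L(T_1)$. Choose a real smooth solution $\psi$ of norm one with $\|(L-e)\psi\|_2\le\ep$ at time $T_1$. Since $(\partial_T-\mathsf P)(L-e)\psi=\mcR\psi$,
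\begin{equation}\label{quasi}
\|(L-e)\psi\|_2\le C\nu,\qquad\|\psi\|_{H^1}\le C\qquad\text{on }[0,T_1].
\end{equation}
Thus $\dist(e,E)\le C\nu$, and it remains to consider $e=E_j+O(\nu)$.

On periodic functions, the skew-adjoint operator $-\frac12\partial^3+2(\mcW-E_j)\partial+\mcW_x$ has kernel spanned by $\phi_j^2$. This is because its solutions are the products of solutions of the eigenvalue equation, and $E_j$ is a simple eigenvalue. So it maps some smooth periodic $h(x,\sigma)$, with bounded derivatives, to $\mcF-\gamma_j(\sigma)$. We substitute $\sigma=\sigma(x,T)$ and use the identity
\[
\int\big(-\tfrac12h'''+2(W-e)h'+W'h\big)\psi^2\,dx=\int(h'\psi-2h\psi')(L-e)\psi\,dx .
\]
With \eqref{quasi}, it gives $\int(\mcF-\gamma_j(\sigma))\psi^2=o(1)$.

Put $\Gamma(x,T)=\int_0^T\ep^2s\,\gamma_j(\sigma(x,s))\,ds$. Its spatial derivatives are $O(\ep^2\nu)$. Since means of quasi-periodic functions converge uniformly, $\Gamma(x,T_1)=\nu\hat\gamma_j+o(\nu)$ uniformly in $x$. We have
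\[
\frac d{dT}\jb{\psi,(L-\Gamma)\psi}=\int(\mcR-\Gamma_T)\psi^2+O(\ep^2\nu)=o(\ep^2T_1).
\]
Hence $e=\jb{\psi,L\psi}|_{T=0}+\nu\hat\gamma_j+o(\nu)$.

Suppose that $E_j$ is the left end of a band. The spectrum of $L(0)$ below $E_j-C\ep$ is at a fixed distance from $e$. By \eqref{quasi} and the spectral theorem, $\jb{\psi,L\psi}|_{T=0}\ge E_j-C\ep-C\nu^2$. As $\ep=o(\nu)$, we get $e\ge E_j+\nu\hat\gamma_j-o(\nu)$. Right ends are treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
Let $P_0,P_1$ be the ends of the path, and put
\[
H(z)=\frac1{T_2}\int_0^{T_2}\frac{\Lambda+2W+4z}{2G}\,ds,\qquad h=H-\Omega_{E'}-\Lambda\kappa_{E'},
\]
where the integral is taken along the path. By \eqref{lax},
\[
e^{2T_2H}=\frac{\psi_-(P_1)\psi_+(P_0)}{\psi_+(P_1)\psi_-(P_0)} .
\]
This function is meromorphic off $E'$. Its zeros and poles are zeros of $G(P_0)$ or $G(P_1)$. Each of these two functions is positive below the spectrum and has positive derivative in each gap. So there is a product $\mathsf b(z)$ of at most $2n$ factors $((z-\mu)/(z-E_0'))^{\pm1}$, with $\mu$ in the gaps, such that $\log|\mathsf b\,e^{2T_2H}|$ is harmonic off $E'$.

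Put $\rho=T_2^2$ and $\mathcal D=\{|z|<\rho,\ \dist(z,E')>\rho^{-2}\}$. We claim that for $\varsigma=C T_2^{-1}\log T_2$ with $C$ large,
\begin{equation}\label{positive}
F=\re h+\frac{\log|\mathsf b|}{2T_2}+\varsigma\ge0\qquad\text{in }\mathcal D .
\end{equation}
Since $F$ is harmonic, it suffices to check this on $\partial\mathcal D$. On the outer circle, $h=O(\rho^{-1/2})$ by Lemma \ref{lem:wkb}(i) and \eqref{abel}, and $\log|\mathsf b|=O(1)$.

For the rest of the boundary, let $\re z\ge-1$, $|z|\le2\rho$ and $0<\eta\le1$. By \eqref{J} and the choice of $\Lambda$, the function $J_-$ increases along the path and $J_+$ decreases. The quotients $J_\pm/|\psi_\pm|^2=|\im m_\pm|/\eta$ lie between $(\eta/\rho)^C$ and $(\rho/\eta)^C$, by comparison with $z=i$ in the Schwarz-Pick lemma. Therefore
\[
\log|\mathsf b\,e^{2T_2H}|\ge-C\log(\rho/|\im z|),
\]
and by symmetry the same holds in the lower half-plane. Averaging over discs of radius $\rho^{-2}/2$ gives the lower bound $-C\log\rho$ at distance $\rho^{-2}$ from $E'$. At such points $\re(\Omega_{E'}+\Lambda\kappa_{E'})=O(\rho^{-1})$. This proves \eqref{positive}.

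Now regard $F$ as a function of $\varkappa$, and put $k_0=\ep^{-\delta/10}$. For real $\varkappa\in[2,k_0^3]$ we have $F=h+O(\varsigma)$. Harnack's inequality in the disc with center $\varkappa$ and radius $\varkappa-1$ gives
\begin{equation}\label{harnack}
F(\varkappa)\le2\varkappa F(2),\qquad F(2)\le2\varkappa F(\varkappa).
\end{equation}
By Lemma \ref{lem:wkb}(i), $\varkappa h=\Pi(\varkappa^{-2})+O(\ep)$ for real $\varkappa\ge k_0$, where $\Pi$ is a polynomial whose degree depends only on $\delta$. By \eqref{series},
\[
\frac{\Lambda+2W+4z}{2G}=-4\varkappa^3+\Lambda\varkappa+\frac{\Lambda W+3W^2-W_{xx}}{2\varkappa}+\cdots,
\]
so \eqref{flux} says that $\Pi(0)\le o(\nu)$. The first inequality in \eqref{harnack} gives $|\Pi(\varkappa^{-2})|\le Ck_0^2(F(2)+\varsigma)$ for $k_0\le\varkappa\le2k_0$. Since the degree of $\Pi$ is bounded, it follows that
\[
|\Pi(k_0^{-6})-\Pi(0)|\le Ck_0^{-2}(F(2)+\varsigma).
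\]
The second inequality in \eqref{harnack}, at $\varkappa=k_0^3$, now yields
\[
F(2)\le o(\nu)+Ck_0^{-2}F(2)+Ck_0^3\varsigma .
\]
As $k_0^3\varsigma=o(\nu)$, we conclude that $F(2)=o(\nu)$.

By Harnack's inequality, $F$ and its gradient are $o(\nu)$ on compact subsets of $\C\setminus E$. In the upper half-plane, $F-\varsigma$ is the real part of $h+(2T_2)^{-1}\log\mathsf b$. This function is real at $z=-4$, and $\arg\mathsf b$ is bounded. Integrating the Cauchy-Riemann equations from $-4$ gives $\im h(\lambda+i\eta)=o(\nu)$, uniformly for small $\eta>0$. Finally, $2T_2\im H$ is the increment of $\arg\psi_--\arg\psi_+$ along the path, and $m_\pm\pm i$ stay in fixed half-planes. Letting $\eta\to0$ gives $2T_2\im H=\Delta+O(1)$, which completes the proof.
\end{proof}

\end{document}
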